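\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\sig}{{\sigma}}
\newcommand{\la}{{\lambda}}
\newcommand{\ka}{{\kappa}}
\newcommand{\te}{{\theta}}

\begin{document}
\title[The Berry--Esseen theorem for time dependent maps]{A short proof of the Berry--Esseen theorem for time dependent expanding dynamical systems}
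\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
In this paper we give an elementary and self-contained proof of Hafouta's self-normalized Berry--Esseen theorem, for all three of his classes of sequential expanding maps. Earlier proofs go through a sequential complex Ruelle--Perron--Frobenius theorem. We replace it by a one step induction which shows that the moment generating function has no zeros in a fixed disc. One further lemma gives the optimal rate, due to Dolgopyat and Hafouta, with no condition on the growth of the variance. The local central limit theorem follows from the same estimates.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
For a single expanding map, rates in the central limit theorem (CLT) are usually obtained by perturbing the leading eigenvalue of a transfer operator (see \cite{HH}). When the map changes with time there is no single operator to perturb. The usual substitute is a sequential complex Ruelle--Perron--Frobenius (RPF) theorem. It provides eigenvalues, eigenfunctions and eigenfunctionals for a sequence of complex transfer operators, all analytic in the parameter and with uniform exponential estimates. Such theorems were obtained in \cite{HK} and \cite{H2} from the complex projective metrics of Rugh \cite{Rug} and Dubois \cite{Du}.

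Let $S_n=\sum_{j<n}u_j\circ T_{j-1}\circ\cdots\circ T_0$, where the $T_j$ are expanding maps and the $u_j$ are H\"older functions, and let $\sig_n^2$ be the variance of $S_n$ under the sequential Gibbs measure. The CLT for sums of this kind was studied by Conze and Raugi \cite{CR}. Starting from the complex RPF theorem, Hafouta \cite[Theorem 2.10]{H} proved that it holds at the rate $n\sig_n^{-3}$. Dolgopyat and Hafouta \cite{DH} then obtained the optimal rate $\sig_n^{-1}$, as well as non-uniform and Wasserstein bounds, in an abstract setup which also includes functions of bounded variation. They prove a real RPF theorem, deduce the complex one by a perturbation argument, derive moment estimates from Burkholder's inequality, and use these to bound the derivatives of the logarithm of the characteristic function. Demers and Liverani \cite{DL} developed the complex cone method further and applied it to billiards.

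We will prove Hafouta's theorem, and the rate $\sig_n^{-1}$, directly from the assumptions on the maps. The rates are known, and our contribution is the proof. It has three steps.
\begin{enumerate}
\item All three classes of maps satisfy a Lasota--Yorke inequality whose weak term is an \emph{infimum}. Infima increase under Markov operators, so the inequality telescopes. This gives the Gibbs measures and a seminorm which is contracted at every step.
\item An induction with this seminorm shows that $\bbE e^{zS_n}\ne0$ in a disc which does not depend on $n$.
\item In such a disc, Carath\'eodory's inequality bounds all the cumulants by any upper bound for $\ln\bbE e^{t(S_n-\bbE S_n)}$ with \emph{real} $t$. The trivial bound $O(n)$ gives the rate $n\sig_n^{-3}$. A second use of the induction gives the bound $O(\sig_n^2)$, and with it the rate $\sig_n^{-1}$.
\end{enumerate}
No complex eigenvalues, eigenfunctions or eigenfunctionals are constructed. We use no projective metric, implicit function theorem, Burkholder inequality or decomposition into blocks. Apart from basic analysis, the Berry--Esseen theorem relies only on Esseen's smoothing inequality.

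Several of the ideas are borrowed. Step (1) combines the inequality of Doeblin and Fortet \cite{DF} with the classical monotonicity argument for Markov chains. Related elementary arguments appear in \cite{HM} and \cite{KKM}, and H\"older constants are compared with infima in \cite{CV} and \cite{H2}. Step (2) resembles Dobrushin's induction on ratios of partition functions \cite{Dob}. It can also be read as the invariance, without any contraction, of a complex cone. The passage from a zero-free disc to the CLT goes back to \cite{IS} and \cite{Bryc}, and was made quantitative in \cite{LPRS} and \cite{MS}. The passage from cumulants to rates is classical \cite{SS}. The bound $O(\sig_n^2)$ uses Gordin's martingale approximation \cite{Go}, in the sequential form of \cite{CR}, and the exponential supermartingale familiar from \cite{Fr}.

We also derive the local CLT of \cite{H}. The results of \cite{H} on stability, on criteria for growth of the variance and on random environments are not treated here.

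\section{Sequential expanding maps: preliminaries and main results}\label{sec2}
Let $\cE_j$, $j\in\bbZ$, be nonempty compact subsets of a bounded metric space $(\cX,d)$, and let $T_j:\cE_j\to\cE_{j+1}$ be Borel maps. Fix $\alpha\in(0,1]$, and let $f_j,u_j:\cE_j\to\bbR$ be $\alpha$-H\"older functions. The transfer operators are
\[
\cL_jg(x)=\sum_{y\in T_j^{-1}\{x\}}e^{f_j(y)}g(y).
\]
We write $T_j^n=T_{j+n-1}\circ\cdots\circ T_j$, and use the same notation for compositions of operators. A \emph{pairing} for $x,x'\in\cE_{j+1}$ is a bijection $y\mapsto y'$ from $T_j^{-1}\{x\}$ onto $T_j^{-1}\{x'\}$. One of the next three assumptions is always in force.

\begin{assumption}\label{A1}
There are $\xi>0$, $\gamma>1$ and $n_0,D\in\bbN$ such that for every $j$:

(i) $T_j^{n_0}$ maps each open ball of radius $\xi$ in $\cE_j$ onto $\cE_{j+n_0}$;

(ii) each point has at most $D$ preimages under $T_j$, and any $x,x'\in\cE_{j+1}$ with $d(x,x')<\xi$ have a pairing with $d(y,y')\le\gamma^{-1}d(x,x')$.
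\end{assumption}

\begin{assumption}\label{A2}
The sums $\cL_j\one(x)$ are finite, and there is $\gamma>1$ such that for every $j$, any $x,x'\in\cE_{j+1}$ have a pairing with $d(y,y')\le\gamma^{-1}d(x,x')$.
\end{assumption}

\begin{assumption}\label{A3}
Each point has exactly $d_j<\infty$ preimages under $T_j$, and there is $s\in(0,1)$ such that for every $j$, any $x,x'\in\cE_{j+1}$ have a pairing with
\[
\frac{e^{\sup f_j-\inf f_j}}{d_j}\sum_{y\in T_j^{-1}\{x\}}d(y,y')^\alpha\le s\,d(x,x')^\alpha .
\]
\end{assumption}

Under Assumptions \ref{A2} and \ref{A3} put $\xi=1+\operatorname{diam}\cX$. In all cases set
\[
\rho(x,x')=\min\{1,(d(x,x')/\xi)^\alpha\},\qquad v(g)=\sup_{x\ne x'}\frac{|g(x)-g(x')|}{\rho(x,x')}.
\]
Let $\cH_j$ be the space of complex functions on $\cE_j$ for which $\|g\|=\sup|g|+v(g)$ is finite. This norm is equivalent to the usual H\"older norm. We have $\|g_1g_2\|\le\|g_1\|\|g_2\|$ and $|g(x)-g(x')|\le v(g)$ for all $x,x'$. We assume throughout that
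\[
\|f_j\|\le B\quad\text{and}\quad\|u_j\|\le B\qquad(j\in\bbZ)
\]
for some $B>0$. The letter $C$ denotes constants which depend only on the \emph{initial parameters} $\alpha,\xi,\gamma,n_0,D,s,B$.

\begin{remark}
These hypotheses cover Assumptions 2.1--2.5 of \cite{H}. We do not need the bound on covering numbers assumed there, and $C^1$ data are included by taking $\alpha=1$. Finiteness of $\cL_j\one$ is implicit in \cite{H}. In the third class of \cite{H}, $q_j$ of the pairs satisfy $d(y,y')\le L_jd(x,x')$ and the others satisfy $d(y,y')\le\gamma_j^{-1}d(x,x')$, where
\[
e^{\sup f_j-\inf f_j}\big(q_jL_j^\alpha+(d_j-q_j)\gamma_j^{-\alpha}\big)\le s\,d_j .
\]
This implies Assumption \ref{A3}. For this class, \cite{H} misprints the plus sign as a minus and omits the bound on $\|u_j\|$. We follow \cite[Section 2.2]{H2}, from which the class is quoted.
\end{remark}

A family of \emph{Gibbs measures} consists of probability measures $d\mu_j=h_j\,d\nu_j$ on $\cE_j$, where the positive functions $h_j\in\cH_j$ and the measures $\nu_j$ satisfy
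\begin{equation}\label{Gibbs}
\cL_jh_j=\la_jh_{j+1},\qquad\cL_j^*\nu_{j+1}=\la_j\nu_j,\qquad\sup_j\frac{\|h_j\|}{\inf h_j}<\infty
\end{equation}
for some $\la_j>0$. Replacing $(h_j,\nu_j,\la_j)$ by $(c_jh_j,\nu_j/c_j,\la_jc_j/c_{j+1})$ does not change $\mu_j$. The normalization in \cite{H} is $\nu_j(\one)=1$, while ours will be $\inf h_j=1$. We show in Proposition \ref{Real} that there is exactly one such family, so our $\mu_0$ is the measure used in \cite{H}. Set
\[
S_n=\sum_{j=0}^{n-1}u_j\circ T_0^j,\qquad\bar S_n=S_n-\mu_0(S_n),\qquad\sig_n^2=\mu_0(\bar S_n^2),
\]
and let $\Phi$ be the standard normal distribution function.

\subsection{The Berry--Esseen theorem}
\begin{theorem}\label{BE}
For every $n$ with $\sig_n>0$,
\[
\sup_{x\in\bbR}\big|\mu_0\{\bar S_n\le x\sig_n\}-\Phi(x)\big|\le C\min\big(n\sig_n^{-3},\,\sig_n^{-1}\big).
\]
\end{theorem}
The bound $Cn\sig_n^{-3}$ is Theorem 2.10 of \cite{H}, without its hypothesis $\sig_nn^{-1/3}\to\infty$. The proof of this bound ends in Section \ref{secBE}. The bound $C\sig_n^{-1}$ is proved in Section \ref{secOpt}.

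\subsection{The local CLT}
In the \emph{non-lattice case} let $R=\bbR$, $I=\bbR\setminus\{0\}$, and let $m$ be Lebesgue measure. In the \emph{lattice case} all the $u_j$ take values in $R=\ell\bbZ$ for some $\ell>0$. We then let $I=[-\pi/\ell,\pi/\ell]\setminus\{0\}$, and let $m$ give mass $\ell$ to each point of $R$.

\begin{theorem}\label{LLT}
Suppose that $\sig_n\to\infty$, and that $\sig_n\sup_{t\in J}|\mu_0(e^{itS_n})|\to0$ for every compact $J\subset I$. Then for every continuous $g:\bbR\to\bbR$ with compact support,
\[
\lim_{n\to\infty}\sup_{a\in R}\Big|\sqrt{2\pi}\,\sig_n\,\mu_0\big(g(S_n-a)\big)-e^{-(a-\mu_0(S_n))^2/(2\sig_n^2)}\int g\,dm\Big|=0.
\]
\end{theorem}
Theorem 2.12 of \cite{H} assumes that $\sig_n^2\ge cn$ and that the operators $g\mapsto\cL_0^n(e^{itS_n}g)/(\la_0\cdots\la_{n-1})$ have norm $o(n^{-1/2})$, uniformly on compact subsets of $I$. This implies our hypotheses, since $\mu_0(e^{itS_n})=\nu_n(\cL_0^n(e^{itS_n}h_0))/(\la_0\cdots\la_{n-1})$, and $\sig_n^2\le Cn$ by (\ref{Var}) below. In the lattice case we have corrected the statement by including the factor $\ell$ and by keeping $S_n-a$ on the lattice.

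\section{The real transfer operators}\label{sec3}
\subsection{A Lasota--Yorke inequality}
The assumptions on the maps enter only through the following lemma.

\begin{lemma}\label{LY}
There are $N\in\bbN$ and $K\ge1$, depending only on the initial parameters, such that for all $j$ and all nonnegative $g\in\cH_j$,
\begin{align}
\|\cL_jg\|&\le K\|g\|\inf\cL_j\one,\label{LY1}\\
\|\cL_j^Ng\|&\le\tfrac12\|g\|\inf\cL_j^N\one+K\inf\cL_j^Ng.\label{LY2}
\end{align}
\end{lemma}

\begin{proof}
Write $\cL^n=\cL_j^n$.

\emph{Assumptions \ref{A1} and \ref{A2}.} Put $\te=\gamma^{-\alpha}$, $Q=B/(1-\te)$ and $g^{(n)}=g+\te^nv(g)$. Suppose that $\rho=\rho(x,x')<1$, which is always so under Assumption \ref{A2}. Iterating the pairings, we match the preimages of $x$ and $x'$ under $T_j^n$ so that $\rho(T_j^ky,T_j^ky')\le\te^{n-k}\rho$ for $0\le k\le n$. The weights of $y$ and $y'$ differ by a factor at most $e^{Q\rho}$, and therefore
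\begin{equation}\label{local}
\cL^ng(x)\le e^{Q\rho}\big(\cL^ng(x')+\rho\,\te^nv(g)\cL^n\one(x')\big).
\end{equation}
Since $e^{Q\rho}-1\le\rho e^Q$, we get $\cL^ng(x)-\cL^ng(x')\le\rho e^Q\sup\cL^ng^{(n)}$. This last bound is trivially true when $\rho=1$. Hence
\begin{equation}\label{norm}
\|\cL^ng\|\le2e^Q\sup\cL^ng^{(n)}.
\end{equation}
Under Assumption \ref{A1} the maps are onto, so $e^{-B}\le\cL_j\one\le De^B$. Under Assumption \ref{A2}, (\ref{local}) gives $\sup\cL_j\one\le e^Q\inf\cL_j\one$. In both cases (\ref{norm}) with $n=1$ yields (\ref{LY1}).

Next, put $n_0=0$ under Assumption \ref{A2}. We claim that for $n=k+n_0$, $k\ge0$,
\begin{equation}\label{Harnack}
\sup\cL^ng\le C\inf\cL^ng^{(k)}.
\end{equation}
Under Assumption \ref{A2} this is contained in (\ref{local}). Under Assumption \ref{A1}, given $w\in\cE_{j+k}$ and $x\in\cE_{j+n}$, choose $w'$ with $d(w,w')<\xi$ and $T_{j+k}^{n_0}w'=x$. Then
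\[
\cL^kg(w)\le e^Q\cL^kg^{(k)}(w')\le e^{Q+Bn_0}\cL^ng^{(k)}(x),
\]
and the claim follows because $\sup\cL^ng\le(De^B)^{n_0}\sup\cL^kg$. Taking $g=\one$ in (\ref{Harnack}) gives $\sup\cL^n\one\le C\inf\cL^n\one$. Now (\ref{norm}) and (\ref{Harnack}) yield
\[
\|\cL^ng\|\le C\inf\cL^ng+C\te^kv(g)\inf\cL^n\one,
\]
which is (\ref{LY2}) once $k$ is fixed large enough.

\emph{Assumption \ref{A3}.} The lemma is unaffected if each $\cL_j$ is multiplied by a positive constant. So we may take the weights of $\cL_j$ to be $p(y)=e^{f_j(y)-\inf f_j}/d_j$. Then $1\le\cL_j\one\le e^B$, and for paired points
\begin{gather*}
p(y)\le e^Bp(y'),\qquad|p(y)-p(y')|\le B\rho(y,y')\sup p,\\
(\sup p)\sum_y\rho(y,y')\le s\rho(x,x').
\end{gather*}
It follows that $v(\cL_jg)\le s(v(g)+B\sup g)$, which gives (\ref{LY1}). Now pair the preimages of $x$ and $x'$ under $T_j^k$ and use $g(y)\le g(y')+v(g)\rho(y,y')$. This gives $\cL^kg(x)\le e^{Bk}\cL^kg(x')+s^kv(g)$. As $\inf\cL^kg$ is nondecreasing in $k$,
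\[
\sup\cL^kg\le e^{Bn}\inf\cL^ng+s^kv(g)\qquad(0\le k\le n).
\]
Iterating the bound on $v(\cL_jg)$, we conclude that
\begin{align*}
\|\cL^ng\|&\le\sup\cL^ng+s^nv(g)+B\sum_{k<n}s^{n-k}\sup\cL^kg\\
&\le(2+Bn)s^nv(g)+(1+Bn)e^{Bn}\inf\cL^ng.
\end{align*}
Since $\cL^n\one\ge1$, this is (\ref{LY2}) for any fixed $n=N$ with $(2+BN)s^N\le\frac12$.
\end{proof}

\subsection{Gibbs measures and a contracted seminorm}
Given $h_j$ and $\la_j$ with $\cL_jh_j=\la_jh_{j+1}$, set
\[
P_jg=\frac{\cL_j(h_jg)}{\la_jh_{j+1}}.
\]
Then $P_jg(x)$ is the mean of $g$ under a probability vector on $T_j^{-1}\{x\}$. In particular $P_j\one=\one$ and $P_j(g\cdot G\circ T_j)=G\cdot P_jg$.

\begin{proposition}\label{Real}
There is exactly one family of Gibbs measures, and $\mu_{j+1}(P_jg)=\mu_j(g)$ for all bounded Borel $g$. Moreover, there are seminorms $[\,\cdot\,]_j$ on $\cH_j$ and a constant $A\ge1$, depending only on the initial parameters, such that
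\begin{equation}\label{contr}
v(g)\le[g]_j\le Av(g)\quad\text{and}\quad[P_jg]_{j+1}\le(1-A^{-1})[g]_j .
\end{equation}
\end{proposition}

\begin{proof}
\emph{The functions $h_j$.} For positive $p\in\cH_j$ let $\Gamma(p)=\|p\|/\inf p$. Since $\inf\cL_j^np\ge\inf p\cdot\inf\cL_j^n\one$, Lemma \ref{LY} gives $\Gamma(\cL_jp)\le K\Gamma(p)$ and $\Gamma(\cL_j^Np)\le\frac12\Gamma(p)+K$. Hence $\Gamma(\cL_j^n\one)\le\ka:=2K^N$ for all $j$ and $n$. By the Arzel\`a--Ascoli theorem and a diagonal argument, there is a sequence $k\to\infty$ along which $\cL_{-k}^{k+j}\one/\inf\cL_{-k}^{k+j}\one$ converges uniformly for every $j$. The limits $h_j$ satisfy
\[
\inf h_j=1,\qquad\|1/h_j\|\le\|h_j\|\le\ka,\qquad\cL_jh_j=\la_jh_{j+1},
\]
where $\la_j=\inf\cL_jh_j$.

\emph{The seminorms.} On $\cH_j$ put $\|g\|_*=\|h_jg\|$, so that $\ka^{-1}\|g\|\le\|g\|_*\le\ka\|g\|$. Note that $\la_j\cdots\la_{j+n-1}=\inf\cL_j^nh_j\ge\inf\cL_j^n\one$. Applying Lemma \ref{LY} to $h_jg$ and dividing by this product, we get for $g\ge0$
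\begin{equation}\label{LYP}
\|P_jg\|_*\le K\|g\|_*,\qquad\|P_j^Ng\|_*\le\tfrac12\|g\|_*+K\ka\inf P_j^Ng.
\end{equation}
Let $g\in\cH_j$ be real, and set $g_k=P_j^{kN}g$, $a_k=\inf g_k$ and $b_k=\|g_k-a_k\|_*$. The numbers $a_k$ are nondecreasing and lie in $[\inf g,\sup g]$. By (\ref{LYP}) applied to $g_k-a_k\ge0$,
\[
b_{k+1}\le\|g_{k+1}-a_k\|_*+\ka(a_{k+1}-a_k)\le\tfrac12b_k+(K+1)\ka(a_{k+1}-a_k).
\]
The last term telescopes and $b_0\le2\ka v(g)$, so $\sum_kb_k\le Cv(g)$. The first inequality in (\ref{LYP}) gives $v(P_j^{kN+i}g)\le\ka K^ib_k$ for $0\le i<N$. Treating real and imaginary parts separately, we obtain a constant $A\ge1$ such that
\[
[g]_j:=\sum_{n\ge0}v(P_j^ng)\le Av(g)\qquad(g\in\cH_j).
\]
Since $[P_jg]_{j+1}=[g]_j-v(g)$, this proves (\ref{contr}).

\emph{The measures.} For real $g\in\cH_j$ the intervals $[\inf P_j^ng,\sup P_j^ng]$ are nested, and their lengths tend to $0$. Let $\mu_j(g)$ be their common point. This is a positive linear functional with $\mu_j(\one)=1$, so by the Riesz theorem it is a probability measure. The identity $\mu_{j+1}(P_jg)=\mu_j(g)$ is clear on $\cH_j$, and it extends to bounded Borel functions by the monotone class theorem. With $d\nu_j=h_j^{-1}d\mu_j$ it is the second equation in (\ref{Gibbs}).

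\emph{Uniqueness.} Let $\mu_j'$ be another family, with functions $h_j'$ normalized by $\inf h_j'=1$, and put $g_j=h_j'/h_j$. Then $g_j$ is a positive multiple of $P_{j-n}^ng_{j-n}$, so by (\ref{contr})
\[
\frac{v(g_j)}{\inf g_j}\le A(1-A^{-1})^n\sup_i\frac{v(g_i)}{\inf g_i}\longrightarrow0\qquad(n\to\infty).
\]
Thus $h_j'=h_j$, and then $\mu_j'(g)=\mu'_{j+n}(P_j^ng)\to\mu_j(g)$ for $g\in\cH_j$.
\end{proof}

\section{Proofs of the limit theorems}\label{sec4}
Proposition \ref{Real} and the identity $P_j(G\circ T_j)=G$ show that $(T_j)_*\mu_j=\mu_{j+1}$. So $\bar S_n=\sum_{j<n}\bar u_j\circ T_0^j$, where $\bar u_j=u_j-\mu_j(u_j)$. Note that $\sup|\bar u_j|\le v(\bar u_j)\le B$.

\subsection{A zero-free disc}
The next lemma takes the place of the complex RPF theorem.

\begin{lemma}\label{Zero}
Let $\ve=1/(6A^2)$, let $w_j\in\cH_j$ be complex functions with $\|w_j\|\le\ve$, and set $Z_n=\mu_0\big(\prod_{j<n}(1+w_j\circ T_0^j)\big)$. Then for all $n\ge0$,
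\[
Z_n\ne0\quad\text{and}\quad|Z_{n+1}/Z_n-1|\le2\mu_n(|w_n|).
\]
\end{lemma}

\begin{proof}
Let $g_n=P_0^n\big(\prod_{j<n}(1+w_j\circ T_0^j)\big)$. Then $g_0=\one$, $g_{n+1}=P_n((1+w_n)g_n)$ and $Z_n=\mu_n(g_n)$. We show by induction that $Z_n\ne0$ and $[g_n]_n\le\frac12|Z_n|$. This is clear for $n=0$. If it holds for $n$, then $g=g_n/Z_n$ has $\mu_n(g)=1$ and $v(g)\le\frac12$, whence $\|g\|\le2$. Therefore
\[
|Z_{n+1}/Z_n-1|=|\mu_n(w_ng)|\le2\mu_n(|w_n|)\le2\ve<1.
\]
In particular $Z_{n+1}\neq 0$. By (\ref{contr}) and the choice of $\ve$,
\[
\frac{[g_{n+1}]_{n+1}}{|Z_n|}\le[P_ng]_{n+1}+[w_ng]_n\le\frac{1-A^{-1}}2+2A\ve\le\frac{1-2\ve}2\le\frac{|Z_{n+1}|}{2|Z_n|}.\qedhere
\]
\end{proof}

Take $w_j=e^{z\bar u_j}-1$, so that $\|w_j\|\le e^{2B|z|}-1$. With $r_0=\ln(1+\ve)/(2B)$ we obtain
\begin{equation}\label{nonzero}
\mu_0(e^{z\bar S_n})\ne0\qquad(|z|\le r_0,\ n\ge1).
\end{equation}

\subsection{The rate $n\sig_n^{-3}$}\label{secBE}
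We use Esseen's smoothing inequality \cite[Section XVI.3]{Fe}. It states that if a centered random variable has distribution function $F$ and characteristic function $\varphi$, then for every $\tau>0$
\begin{equation}\label{Esseen}
\sup_x|F(x)-\Phi(x)|\le\frac1\pi\int_{-\tau}^\tau\frac{|\varphi(t)-e^{-t^2/2}|}{|t|}\,dt+\frac{24}{\pi\sqrt{2\pi}\,\tau}.
\end{equation}

\begin{lemma}\label{Car}
Let $S$ be a bounded centered random variable with variance $\sig^2>0$. If $0<|\bbE e^{zS}|\le e^M$ for all complex $|z|\le r$, then
\[
\sup_x|\bbP(S\le x\sig)-\Phi(x)|\le\frac{60M}{(r\sig)^3}.
\]
\end{lemma}

\begin{proof}
The function $\psi(z)=\ln\bbE e^{zS}=\sum_{k\ge2}c_kz^k$ is analytic in a neighborhood of the disc, and $c_2=\sig^2/2$. On the circle $|z|=r$ the function $M-\Re\psi$ is nonnegative and has mean $M$. Its $k$-th Fourier coefficient is $-c_kr^k/2$. This gives Carath\'eodory's inequality $|c_k|\le2Mr^{-k}$, and so
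\begin{equation}\label{Taylor}
|\psi(z)-\sig^2z^2/2|\le4M|z|^3/r^3\qquad(|z|\le r/2).
\end{equation}
Put $\Lambda=4M/(r\sig)^3$ and $\tau=1/(4\Lambda)$. The bound on $c_2$ shows that $\tau\le r\sig/4$. For $|t|\le\tau$ we thus have $|\psi(it/\sig)+t^2/2|\le\Lambda|t|^3\le t^2/4$. Since $|e^a-1|\le|a|e^{|a|}$,
\begin{equation}\label{char}
|\bbE e^{itS/\sig}-e^{-t^2/2}|\le\Lambda|t|^3e^{-t^2/4}\qquad(|t|\le\tau).
\end{equation}
The right hand side of (\ref{Esseen}) is then at most $\big(\frac4{\sqrt\pi}+\frac{96}{\pi\sqrt{2\pi}}\big)\Lambda\le15\Lambda$.
\end{proof}

Since $|\bar S_n|\le Bn$, (\ref{nonzero}) allows us to apply Lemma \ref{Car} to $\bar S_n$ with $r=r_0$ and $M=Br_0n$. This gives the bound $Cn\sig_n^{-3}$ in Theorem \ref{BE}, and completes the proof of Hafouta's theorem.\qed

\subsection{Exponential moments and the optimal rate}\label{secOpt}
\begin{lemma}\label{Bern}
There is $r\in(0,r_0]$, depending only on the initial parameters, such that $\mu_0(e^{t\bar S_n})\le e^{4t^2\sig_n^2}$ for all $n$ and all $t\in[-r,r]$.
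\end{lemma}

\begin{proof}
Let $W_j=P_0^j\bar S_j$, so that $W_0=0$ and $\mu_j(W_j)=0$. We have
\[
W_{j+1}=P_j(\bar u_j+W_j),\quad\text{and we set}\quad V_j=P_j\big((\bar u_j+W_j)^2\big)-W_{j+1}^2 .
\]
Thus $W_{j+1}(x)$ and $V_j(x)\ge0$ are the mean and the variance of $\bar u_j+W_j$ under the probability vector on $T_j^{-1}\{x\}$. By (\ref{contr}), $[W_{j+1}]_{j+1}\le(1-A^{-1})[W_j]_j+AB$. Hence $\|W_j\|\le2A^2B$, and so $\|V_j\|\le C$. Next,
\[
\sig_{j+1}^2-\sig_j^2=\mu_j(\bar u_j^2+2\bar u_jW_j)=\mu_{j+1}(V_j)+\mu_{j+1}(W_{j+1}^2)-\mu_j(W_j^2),
\]
and therefore
\begin{equation}\label{Var}
\sig_n^2=\mu_n(W_n^2)+\sum_{j<n}\mu_{j+1}(V_j).
\end{equation}

Choose $r\le r_0$ so that, for $|t|\le2r$ and all $j$, we have $|t|(B+4A^2B)\le1$ and $t^2\|V_j\|\le\ve$. Fix such a real $t$. Since $e^a\le1+a+a^2$ for $|a|\le1$,
\[
P_j\big(e^{t(\bar u_j+W_j)}\big)\le e^{tW_{j+1}}(1+t^2V_j)\quad\text{and}\quad\mu_n(e^{tW_n})\le1+t^2\mu_n(W_n^2).
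\]
Put $\Pi_n=\prod_{j<n}(1+t^2V_j\circ T_0^{j+1})$. Then $P_0^n(e^{t\bar S_n}/\Pi_n)\le e^{tW_n}$ for all $n$. Indeed, this holds for $n=0$, and if it holds for $n$ then
\[
P_0^{n+1}\Big(\frac{e^{t\bar S_{n+1}}}{\Pi_{n+1}}\Big)=\frac{P_n\big(e^{t\bar u_n}P_0^n(e^{t\bar S_n}/\Pi_n)\big)}{1+t^2V_n}\le e^{tW_{n+1}}.
\]
Hence $\mu_0(e^{t\bar S_n}/\Pi_n)\le1+t^2\mu_n(W_n^2)$. On the other hand, Lemma \ref{Zero} with $w_0=0$ and $w_{j+1}=t^2V_j$ gives $\mu_0(\Pi_n)\le\prod_{j<n}(1+2t^2\mu_{j+1}(V_j))$. By the Cauchy--Schwarz inequality and (\ref{Var}),
\[
\mu_0(e^{t\bar S_n/2})^2\le\mu_0(e^{t\bar S_n}/\Pi_n)\,\mu_0(\Pi_n)\le e^{2t^2\sig_n^2}.
\]
Replacing $t$ by $2t$ proves the lemma.
\end{proof}

Since $|\mu_0(e^{z\bar S_n})|\le\mu_0(e^{(\Re z)\bar S_n})$, Lemma \ref{Car} now applies with $M=4r^2\sig_n^2$. It gives the bound $240/(r\sig_n)$, and the proof of Theorem \ref{BE} is complete.\qed

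\begin{remark}
With this $M$, (\ref{Taylor}) shows that $a_n^{-2}\ln\mu_0(e^{ta_n\bar S_n/\sig_n})\to t^2/2$ for every real $t$, provided that $a_n\to\infty$ and $a_n=o(\sig_n)$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, the variables $\bar S_n/(a_n\sig_n)$ then satisfy the large deviations principle with speed $a_n^2$ and rate function $x^2/2$. This range of $a_n$ includes that of \cite[Theorem 2.15]{H}.
\end{remark}

\subsection{The local CLT}
The deduction of Theorem \ref{LLT} is the standard Fourier argument (see \cite[Chapter 10]{Br}). Let $\varphi_n$ be the characteristic function of $\bar S_n/\sig_n$. Let $\delta=r/64$, decreased to $\pi/\ell$ if necessary in the lattice case. By (\ref{char}) with $M=4r^2\sig_n^2$,
\begin{equation}\label{L1}
\int_{|t|\le\delta\sig_n}|\varphi_n(t)-e^{-t^2/2}|\,dt\le C\sig_n^{-1}\longrightarrow0.
\end{equation}
Put $\hat g(t)=\int g(x)e^{-itx}dm(x)$ and $b=(a-\mu_0(S_n))/\sig_n$. In the non-lattice case we first replace $g$ by a continuous integrable complex function for which $\hat g$ has compact support. In both cases Fourier inversion gives
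\[
\sig_n\mu_0\big(g(S_n-a)\big)=\frac{\sig_n}{2\pi}\int_I\hat g(t)e^{-ita}\mu_0(e^{itS_n})\,dt\qquad(a\in R).
\]
By hypothesis, the range $|t|\ge\delta$ contributes $o(1)$ uniformly in $a$. By (\ref{L1}) and dominated convergence, the remaining range contributes
\[
\frac1{2\pi}\int_{|t|<\delta\sig_n}\hat g(t/\sig_n)e^{-itb}\varphi_n(t)\,dt=\frac{\hat g(0)}{\sqrt{2\pi}}\,e^{-b^2/2}+o(1),
\]
again uniformly in $a$. This settles the lattice case.

In the non-lattice case it remains to pass to compactly supported $g$. Let $a_n$ be any real sequence, let $b_n$ be the corresponding values of $b$, and let $\eta_n$ be the law of $S_n-a_n$ multiplied by $\sqrt{2\pi}\,\sig_n$. It suffices to show that $\eta_n(g)\to c\int g\,dx$ along any subsequence on which $e^{-b_n^2/2}$ has a limit $c$. The function $g_0(x)=(\sin^2x+\sin^2\pi x)/x^2$ is strictly positive and integrable, and $\hat g_0$ has compact support. Apply the previous paragraph to $g_0(x)e^{i\zeta x}$ for each $\zeta\in\bbR$. By L\'evy's continuity theorem, the finite measures $g_0\,d\eta_n$ converge weakly to $c\,g_0\,dx$. Integrating the bounded continuous function $g/g_0$ completes the proof.\qed

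\end{document}
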